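# HIGHER-ORDER INDUCTIVE INFERENCE: counting changes of mind

Claude

*Autonomous unpublished manuscript*

**Abstract.** A predictor ranks eventualities in the light of a database of past cases. The combination axiom of Gilboa and Schmeidler lets her change her mind about a pair of eventualities at most once as one database is gradually mixed into another. This prevents her from learning which cases are relevant. We allow $k$ changes of mind. Her rankings are then represented by sums over $k$-tuples of cases if, and only if, she is *prudent*: she can admit novel chains of testimony without revision, dogmatism or loss of consistency. No diversity axiom is needed, and the sets of eventualities and case types are arbitrary. For $k=2$, similarity is itself learned by induction and, in finite models, the prudent predictors are exactly the users of the generalised method of moments. We also show that, in finite models, prudence can be certified by finitely many strict comparisons. This rests on a local converse to Bézout's theorem that holds in every degree and assumes no smoothness.

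> *From causes which appear similar we expect similar effects.*
> Hume, *An Enquiry Concerning Human Understanding*

## 1. Introduction

Past cases tell a predictor what to expect. They also tell her which other cases deserve her attention. The second kind of lesson is known as second-order induction.

**Example 1** (John and Mary). The following situation is due to Gilboa and Schmeidler (2003, henceforth [GS]). We wish to predict whether John will choose restaurant $x$ or $y$. A case in which Mary chose $x$ points to $x$. A database in which the two always disagree about other restaurants points to neither. Together they point to $y$.

A simple rule behaves in this way. Let $m(D)$ be the net number of Mary's choices of $x$ over $y$ in the database $D$, and let $g(D)$ be the net number of agreements with John. Predict $x$ when $m(D)\,\big(g(D)+\tfrac12|D|\big)$ is positive, and $y$ when it is negative.

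The theory of [GS] excludes this predictor. Its combination axiom says that a conclusion supported by each of two databases is supported by their union. Together with order, Archimedean and diversity axioms, it implies that eventualities are ranked by the sums $\sum_{c\in D}v(x,c)$. This provides a foundation for kernel methods and maximum likelihood. But the weights $v(x,c)$ are fixed before any data arrive, and [GS] identify second-order induction as lying outside their theory.

O'Callaghan (2019) takes up second-order induction by asking whether a predictor's rankings extend consistently to a novel case. He calls such a predictor prudent and shows that prudence can replace much of diversity. Perea (2025) replaces diversity with conditions on preference intensity. Both retain additivity over cases. Gilboa, Lieberman and Schmeidler (2006) and Argenziano and Gilboa (2019) let similarity be learned, but they do so by positing an estimation procedure. We ask what should take the place of the combination axiom, and which procedures then follow.

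**Synopsis of model and results.** Move gradually from a database $C$ to a database $D$ by changing the proportions in which they are mixed. Under the combination axiom, the comparison of two eventualities reverses at most once along the way. We allow it to reverse at most $k$ times.

Theorem 1 characterises the predictors who can keep to this bound when novel testimony arrives. They are exactly those who rank eventualities by

$$U_x(D)=\sum_{c_1,\dots,c_k\in D}v(x,c_1,\dots,c_k).\tag{1}$$

For $k=2$ this reads

$$U_x(D)=\sum_{c\in D}v_D(x,c),\qquad\text{where}\qquad v_D(x,c)=\sum_{d\in D}v(x,c,d).$$

The predictor still adds similarity weights, but she obtains the weights from the database by first-order induction. In general, she obtains them by induction of order $k-1$. The order of induction is thus measured by a count of changes of mind.

**Example 2** (statistical methods). Formula (1) with $k=2$ includes the generalised method of moments with a fixed weighting matrix (Hansen, 1982), Cramér–von Mises minimum distance estimation and maximum rank correlation. For general $k$, it ranks by the V-statistics of von Mises (1947). Equivalently, the predictor draws $k$ cases from $D$ with replacement, scores each eventuality on this bootstrap sample, and averages over samples.

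Prudence concerns infinitely many hypothetical databases. Theorem 2 shows that, in finite models, finitely many strict comparisons can do its work. Once a suitable finite list is fixed, the bound on reversals forces the exact form (1) on all ordinary databases.

Section 2 presents the model and Section 3 the axioms and theorems. Section 4 discusses applications, related work and limitations. The proofs are in Appendices A to C.

## 2. Model

Let $X$ be a set of at least two *eventualities* and $T$ a nonempty set of *case types*. A *database* is a finitely supported function $D:T\to\mathbb Z_+$ that counts the cases of each type. The set of databases is $\mathbb D$, and the union of disjoint collections of cases corresponds to addition in $\mathbb D$. Sums over $c\in D$ count cases with multiplicity.

The primitive is a family $\preceq_{\mathbb D}=\langle\preceq_D:D\in\mathbb D\rangle$ of binary relations on $X$. We read $x\preceq_D y$ as "given $D$, $y$ is at least as plausible as $x$". The strict part is $\prec_D$.

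Fix an integer $k\ge1$. A *form of degree $k$* is a function on $\mathbb D$ that is a homogeneous polynomial of degree $k$ in the counts of each finite set of types. These are the functions that appear in (1). A *representation of degree $k$* is a family $\langle U_x:x\in X\rangle$ of such forms for which

$$x\preceq_D y\quad\text{if, and only if,}\quad U_x(D)\le U_y(D).$$

**Novel evidence.** Let $I$ be a set of new issues. On each issue there may be cases for and cases against, and these cancel. Novel evidence is therefore a finitely supported vector of net counts $a:I\to\mathbb Z$. An *extended database* is a pair $E=(D,a)$, and $\mathbb E_I$ is the set of these pairs.

**Definition 1.** An *extension* of $\preceq_{\mathbb D}$ is a family $\langle\preceq_E:E\in\mathbb E_I\rangle$ of relations on $X$ such that $\preceq_{(D,0)}$ equals $\preceq_D$ for every $D\in\mathbb D$.

As in O'Callaghan (2019), an extension may not revise current rankings.

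**Chains of testimony.** Our main choice is $I=X\times\{1,\dots,k\}$. We call $a^x=(a^x_1,\dots,a^x_k)$ the *chain* for $x$, and its coordinates *links*.

For $k=2$, the first link is the net number of times a new witness asserts $x$. The second is the net evidence that this witness is truthful. For $k=3$, the witness is vouched for by a second witness, whose own record is the third link.

A chain is *broken* if some link is zero. Otherwise it is *favourable* if the number of negative links is even, and *unfavourable* if that number is odd. Thus a denial of $x$ by a habitual liar is favourable to $x$.

## 3. Axioms and main theorems

**The basic axioms** apply to any family of relations indexed by some $\mathbb E_I$. Taking $I$ empty gives the axioms for $\preceq_{\mathbb D}$.

**A0** (Order). Every $\preceq_E$ is complete and transitive.

**A1** (Replication). The relations $\preceq_{nE}$ and $\preceq_E$ coincide for every positive integer $n$. Given the empty database, all eventualities are tied.

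**A2** ($k$-Combination). Let $E,E'\in\mathbb E_I$, let $0\le j_0<\dots<j_{k+1}\le n$ be integers, and put $E_i=(n-j_i)E+j_iE'$. If $x\preceq_{E_i}y$ for every even $i$ and $y\preceq_{E_i}x$ for every odd $i$, then $x$ and $y$ are tied at every $E_i$.

**A3** (Archimedean). If $x\prec_E y$, then for every $E'$ there is a positive integer $n$ with $x\prec_{nE+E'}y$.

Axiom A2 forbids $k+1$ successive reversals. For $k=1$, and given A1, it is equivalent to the combination axiom of [GS]: consider the three databases $2E$, $E+E'$ and $2E'$.

**The prudence axiom** asks that the basic axioms can survive the arrival of testimony.

**$k$-Prudence.** There is an extension of $\preceq_{\mathbb D}$ with $I=X\times\{1,\dots,k\}$ that satisfies A0–A3 and, for every $x\in X$, the following conditions.

* **P1** (Silence). Replacing a broken chain $a^x$ by $0$ does not change the ranking.
* **P2** (Focus). Changing $a^x$ does not change the ranking of $X\setminus\{x\}$.
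* **P3** (No dogmatism). Fix $y\ne x$ and all coordinates of an extended database except one link $a^x_i$, the other links of $a^x$ being nonzero. If $|a^x_i|$ is large enough, then $x$ is strictly above $y$ when the chain is favourable, and strictly below $y$ when it is unfavourable.

These conditions are ordinal. They do not say how links trade off against one another, against other witnesses, or against past cases.

**The main theorem** shows that the bound on reversals settles all these trade-offs.

**Theorem 1** (Part I, Existence). *For every $X$, $T$ and $k$, the following are equivalent.*

1. *$\preceq_{\mathbb D}$ is $k$-prudent.*
2. *$\preceq_{\mathbb D}$ has a representation of degree $k$.*

*Moreover, the extensions that satisfy A0–A3 and P1–P3 are exactly those that rank eventualities by*

$$U_x(D)+c_x\,a^x_1a^x_2\cdots a^x_k,\tag{2}$$

*where $\langle U_x\rangle$ is a representation of degree $k$ and the $c_x$ are positive constants.*

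Diversity is needed only if the representation is to be identified from ordinary databases. Call $\preceq_{\mathbb D}$ *$k$-varied* if the following both hold.

* Each pair of distinct eventualities undergoes $k$ strict reversals along the mixtures of some two databases.
* For distinct $x,y,z$, the comparison of $x$ with $y$ is neither always the same as, nor always opposite to, the comparison of $x$ with $z$.

For $k=1$, this corresponds to the conditional-2-diversity of O'Callaghan (2019).

**Theorem 1** (Part II, Uniqueness). *The extension determines the scores (2) up to a common positive factor and the addition of a common form of degree $k$. If $\preceq_{\mathbb D}$ is $k$-varied, then $\preceq_{\mathbb D}$ alone determines $\langle U_x\rangle$ in the same sense.*

**Corollary 1.** *A $k$-varied family has a representation of degree $k$ if, and only if, its restriction to each set of two, three or four eventualities is $k$-prudent.*

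**A finite test of prudence.** One might suspect that (1) is a product of the exact ties in P1 and the limits in P3. The next theorem uses none of P1–P3.

Let $X$ and $T$ be finite, and let $M$ be the set of monomials of degree $k-1$ in the counts $D(t)$. Put $I=X\times M$. Given forms $U=\langle U_x\rangle$ of degree $k$, the *probe* of $U$ is the family on $\mathbb E_I$ that ranks eventualities by

$$U_x(D)+\sum_{\mu\in M}a^x_\mu\,\mu(D).\tag{3}$$

For $k=2$, the novel case $(x,t)$ supports $x$ in proportion to how often type $t$ has been observed.

**Theorem 2** (Finite certificates). *Let $X$ and $T$ be finite, with $|T|\ge3$. For every family $U$ of forms of degree $k$, there is a finite list of strict comparisons made by the probe of $U$ with the following property. If a family on $\mathbb E_I$ satisfies A0–A3 and makes the listed comparisons, then its restriction to $\mathbb D$ has a representation of degree $k$.*

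The representation obtained need not be $U$. Every $k$-prudent predictor has an extension that passes one of these tests, namely her own probe. By Theorems 1 and 2, no other predictor has an extension that satisfies A0–A3 and passes one.

## 4. Discussion

**The basic axioms are not enough.** When $k=1$ and $|X|=2$, they already give a representation, by separation of convex sets. This first step of [GS] fails at every higher order.

**Example 3.** Let $X=\{x,y\}$ and $T=\{1,2,3\}$, and let $r>1$. Compare $x$ with $y$ according to the sign of

$$\psi(D)=D(3)-\big(D(1)^r+D(2)^r\big)^{1/r}.$$

Axioms A0, A1 and A3 clearly hold. A weak alternation of length at least four contains three successive values that are $\ge0$, $\le0$ and $\ge0$. Since $\psi$ is concave, all three vanish. Strict convexity of the $r$-norm then implies that $\psi$ vanishes on the whole segment. So A2 holds for every $k\ge2$.

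If $r$ is irrational, there is no representation of any degree. Otherwise a nonzero polynomial would vanish on the curve $s^r+t^r=1$. On this curve $1-t\sim s^r/r$ as $s\to0$, whereas branches of algebraic curves have rational exponents.

By taking $r$ irrational and close to $2$, we can match any finite list of strict comparisons of the quadratic rule $r=2$. The novel cases in Theorem 2 therefore cannot be dispensed with.

**Two changes of mind and the method of moments.** The theorem of [GS] can be read as an axiomatisation of maximum likelihood. The next order has a similar reading.

**Corollary 2.** *Let $X$ and $T$ be finite. Then $\preceq_{\mathbb D}$ is $2$-prudent if, and only if, there are moment functions $g:X\times T\to\mathbb R^T$ such that*

$$x\preceq_D y\quad\text{if, and only if,}\quad\Big\|\sum_{c\in D}g(y,c)\Big\|\le\Big\|\sum_{c\in D}g(x,c)\Big\|.$$

*Proof.* Squared Euclidean norms of linear maps are quadratic forms, so Theorem 1 gives sufficiency. Conversely, let $U_x(D)=D^{\top}A_xD$ with $A_x$ symmetric. Choose $\lambda$ so that every $\lambda\,\mathrm{Id}-A_x$ is positive definite, and let $g(x,t)$ be column $t$ of its square root. The squared norm is then $\lambda\|D\|^2-U_x(D)$. ∎

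**Related work.** The idea of testing a predictor by extension to novel cases, and the requirements of nonrevision and nondogmatism, come from O'Callaghan (2019). His axiom uses one free case and counts rankings, so ours differs from his even when $k=1$. In that case our witnesses act like money and Theorem 1 is easy. The substance lies in $k\ge2$.

The combination axiom is the consistency axiom of Young (1975) and Myerson (1995). If cases are read as ballots, Theorem 1 characterises polynomial scoring rules.

Counting switches of preference is familiar from Bell (1988) and Abbas and Bell (2012). There, expected utility is assumed at the outset, and wealth or an attribute varies. Chew, Epstein and Segal (1991) derive utility that is quadratic in probabilities from mixture symmetry. Their primitive compares one distribution with another, whereas ours never compares databases.

Geometrically, A2 says that the boundary between two predictions is a hypersurface of order at most $k$. Bézout's theorem says that algebraic hypersurfaces of degree $k$ have this property. For order two, converses are classical: see Marchaud (1936), and Bisztriczky (1976), who proves that nondegenerate hypersurfaces of order two and positive index are quadrics. Proposition 1 in Appendix B is a local converse in every degree. We know of no earlier result of this kind for $k\ge3$. Its linearised version is an extension problem of the type studied by Kazhdan and Ziegler (2018), which we solve directly for the hypersurface at hand.

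**Limitations.** The list in Theorem 2 depends on $U$ and is found by compactness, so we have no bound on its length. Replication excludes effects of sample size. We also do not claim that the cross-validation procedure of Argenziano and Gilboa (2019) has finite order.

## Appendix A. The proof of Theorem 1

The idea is to spend $k-1$ of the permitted reversals on distant databases. One reversal remains, and this yields convexity. Convexity forces links to multiply, and products of links then serve as a scale on which to measure ordinary databases.

**Step 1** (necessity). Consider the scores (2). They are homogeneous polynomials of degree $k$, so A0, A1, A3 and P1–P3 are immediate.

Along a segment, a difference of scores is a polynomial $P$ of degree at most $k$. For $t_0<\dots<t_{k+1}$, its divided difference of order $k+1$ vanishes. That is, $\sum_i(-1)^i\omega_iP(t_i)=0$ for certain weights $\omega_i>0$. This gives A2.

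**Step 2** (translation to rational vectors). Take any family that satisfies A0–A3. By A1, it extends uniquely to rational vectors so as to be invariant under positive rational scaling. For distinct $x,y$, let $\sigma_{xy}(\xi)$ be $1$, $0$ or $-1$ according as $x$ is above, tied with or below $y$ at $\xi$. Each $\sigma=\sigma_{xy}$ has two properties.

* **(R)** If $\xi_0,\dots,\xi_{k+1}$ are successive rational points of a segment, and the numbers $(-1)^i\sigma(\xi_i)$ are all nonnegative or all nonpositive, then they are all zero.
* **(O)** If $\sigma(\xi)\ne0$, then for each rational $\xi'$ in the domain, $\sigma((1-\varepsilon)\xi+\varepsilon\xi')=\sigma(\xi)$ for all sufficiently small rational $\varepsilon>0$.

Property (R) restates A2. For (O), clear denominators and apply A3 with $E'=m\xi+\xi'$ for large $m$. This gives arbitrarily small $\varepsilon$ with the required sign. If there were also arbitrarily small $\varepsilon$ without it, (R) would fail. The same argument carries P3 over to rational vectors, and P1 and P2 carry over by scaling.

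Note also that, by (R), $\sigma$ has at most $k$ zeros on any line on which it is not identically zero.

In Steps 3–5, assume P1–P3 and fix $x\ne y$. By P2 we may write $\sigma_{xy}=\sigma(J,a,b)$, where $J$ is a rational database, $a=a^x$ and $b=a^y$. Write $\Pi a=a_1\cdots a_k$. All points and lines are rational.

**Step 3** (convexity).

**Lemma 1.** *Fix $J$, indices $i,j$, and nonzero values for all links other than $a_i$ and $b_j$. In the $(a_i,b_j)$-plane, the sets $\{\sigma=1\}$ and $\{\sigma=-1\}$ are convex.*

*Proof.* Suppose not. Then there are a line $t\mapsto(\alpha(t),\beta(t))$, times $t_-<0<t_+$ and a sign $s\in\{1,-1\}$ such that $\sigma=s$ at $t_\pm$ and $s\sigma\le0$ at $0$. Exchanging $x$ and $y$ if necessary, assume that $\alpha$ is not constant. Relabel so that $i=j=1$. For $k=1$ we already contradict (R), so let $k\ge2$.

Tilt the line by letting the other links vary:

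$$a_l(t)=a_l\,(1-\varepsilon t/\tau_l),\qquad b_l(t)=b_l\,(1-\varepsilon t/\rho_l),\qquad l=2,\dots,k.$$

Here $(\rho_2,\dots,\rho_k)=(2,4,\dots,2k-2)$, and $(\tau_2,\dots,\tau_k)$ is either $(1,3,\dots,2k-3)$ or $(3,5,\dots,2k-1)$. The point at time $0$ does not move. By (O), the signs at $t_\pm$ are unchanged for small $\varepsilon$.

At time $\rho_l/\varepsilon$ the chain $b$ is broken, so P1 lets us replace it by $0$. At that time, the links $a_2(t),\dots,a_k(t)$ are nonzero and do not depend on $\varepsilon$. The first link tends to infinity in absolute value as $\varepsilon\to0$. So by P3, for small $\varepsilon$, we have $\sigma=\operatorname{sgn}\Pi a(t)$ at each of these $k-1$ times, and they all lie beyond $t_+$.

These signs alternate, since exactly one $\tau$ lies between consecutive $\rho$'s. The two choices of $\tau$ give opposite first signs, so we can make the first sign $-s$. Together with $t_-,0,t_+$, we have $k+2$ points that violate (R). ∎

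**Step 4** (links multiply).

**Lemma 2.** *There are real functions $\varphi$ and $\gamma>0$ such that*

$$\sigma(J,a,b)=\operatorname{sgn}\big(\varphi(J)+\Pi a-\gamma(J)\,\Pi b\big).$$

*Proof.* Fix $J$, $a$ and nonzero links $b'=(b_2,\dots,b_k)$, and let $b_1$ vary. Lemma 1 applies to this line, because a broken $a$ may be replaced by $(0,1,\dots,1)$.

On the line, $\{\sigma=1\}$ and $\{\sigma=-1\}$ are therefore intervals. They are open by (O), they contain opposite ends of the line by P3, and they omit only finitely many points. So there is a unique real number $F(a,b')$ with

$$\sigma(J,a,b)=\operatorname{sgn}\big(F(a,b')-\Pi b\big).$$

Regard $F$ as a function of one link $a_i$. If the other links of $a$ are nonzero, Lemma 1 shows that $F$ is both concave and convex, hence affine. If one of them is zero, $F$ is constant by P1.

Thus $F$ is multiaffine in $a$ and equals $F(0,b')$ on every coordinate hyperplane. It follows that $F(a,b')=F(0,b')+g(b')\,\Pi a$, and $g(b')>0$ by P3.

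Dividing by $g(b')$ gives $\sigma=\operatorname{sgn}(\Pi a-G(b))$, where $G$ is affine in $b_1$. By P1, this formula extends to all $b$, with $G(b)=G(0)$ whenever $b$ is broken. Since $\sigma$ determines $G$, repeating the argument with $b_j$ in place of $b_1$ shows that the same $G$ is affine in every $b_j$. Hence $G(b)=\gamma\,\Pi b-\varphi$, and $\gamma>0$ by P3. ∎

**Step 5** (measuring ordinary databases).

**Lemma 3.** *The function $\gamma$ is constant, and $\varphi$ is a form of degree $k$.*

*Proof.* Restrict $\varphi$ and $\gamma$ to a ray $t\mapsto J+tJ'$, where $t\in\mathbb Q_+$. Let $\mathcal S$ be the set of products of $k$ affine functions of $t$ with rational coefficients. Constant factors are allowed. Since the links may vary affinely along the ray, Lemma 2 and (R) give:

$(*)$ For $A,B\in\mathcal S$, the function $\varphi+A-\gamma B$ does not alternate strictly in sign at $k+2$ points.

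Suppose $\gamma$ is not constant on the ray. Then $1,t,\gamma,t\gamma$ span a space of dimension at least three. So, for some affine $\alpha$ and $\beta$, the function $\alpha-\gamma\beta$ alternates strictly at three points. Add any $k-1$ further points. Perturb $\alpha$ and $\beta$ so that their coefficients are rational and $\alpha-\gamma\beta$ is nonzero at all $k+2$ points.

At most $k-1$ of the gaps between consecutive points show no change of sign. Let $R$ be a product of factors $t-\tau$, with one rational $\tau$ in each such gap. Then $R\,(\alpha-\gamma\beta)$ alternates strictly at all $k+2$ points. For a large integer $n$, the choice $A=nR\alpha$, $B=nR\beta$ contradicts $(*)$. Hence $\gamma$ is constant on every ray, and so constant.

Next suppose that $\varphi$ is not a polynomial of degree at most $k$ on the ray. Then it agrees with no such polynomial on some set of $k+2$ points. On this set, $\varphi$ and these polynomials span all functions. A strictly alternating function is not itself such a polynomial. So $\varphi+Q$ alternates strictly for some $Q$ of degree at most $k$.

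Take $B=n\prod_{i=1}^k(t-i)$. For large $n$, the polynomial $Q+\gamma B$ has $k$ real roots, so it is a limit of members $A$ of $\mathcal S$. Then $A-\gamma B$ approximates $Q$, which contradicts $(*)$.

In particular, $\varphi$ is a polynomial of degree at most $k$ in each count separately. By Lagrange interpolation, it is a polynomial in any finite set of counts. Finally, $\sigma(nJ,na,0)=\sigma(J,a,0)$ gives $\varphi(nJ)=n^k\varphi(J)$. ∎

**Step 6** (from pairs to all eventualities). Fix $o\in X$, and put $U_o=0$ and $c_o=1$. For $x\ne o$, apply Lemmas 2 and 3 to the pair $(x,o)$, and put $U_x=\varphi/\gamma$ and $c_x=1/\gamma$. Let $S_x$ be the score (2). Then $\sigma_{xo}=\operatorname{sgn}(S_x-S_o)$.

Let $x,y\ne o$ be distinct. If $S_x>S_y$, choose $a^o$ so that $S_o$ lies strictly between them. By P2, this does not affect $\sigma_{xy}$, and transitivity gives $\sigma_{xy}=1$. Symmetrically, $S_x<S_y$ gives $\sigma_{xy}=-1$.

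If $S_x=S_y$, we can move $a^x$ along one rational ray on which $S_x$ initially rises, and along another on which it initially falls. Then (O) forces $\sigma_{xy}=0$. This proves Part I.

**Step 7** (Part II and Corollary 1). The comparisons of $x$ with $o$ in the extension determine $(U_x-U_o)/c_o$ and $c_x/c_o$. This is the first claim of Part II.

Now let $\preceq_{\mathbb D}$ be $k$-varied, with two representations $U$ and $U'$. Put $P=U_x-U_y$ and $P'=U'_x-U'_y$. Take a segment $[J_0,J_1]$ with $P(J_0)\ne0$ on which $P$ changes sign $k$ times. Work with any finite set of types that contains its support.

For every rational database $J$ near $J_1$, the forms $P$ and $P'$ change sign at the same $k$ points of $[J_0,J]$. They are therefore proportional on this segment, with ratio $\lambda_{xy}=P'(J_0)/P(J_0)>0$. Such $J$ are dense in a set with nonempty interior, so $P'=\lambda_{xy}P$.

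For distinct $x,y,z$, the forms $U_x-U_y$ and $U_y-U_z$ are linearly independent. Comparing the two expressions for $U'_x-U'_z$ gives $\lambda_{xy}=\lambda_{yz}=\lambda_{xz}$. So all the ratios coincide, which completes Part II.

For Corollary 1, necessity is clear. For sufficiency, fix distinct $o,o'$ and a representation on $\{o,o'\}$. By Theorem 1, it extends uniquely to each set $\{o,o',x\}$, and this defines $U_x$. It also extends to each set $\{o,o',x,y\}$, where uniqueness shows that it uses the same $U_x$ and $U_y$. ∎

## Appendix B. A local converse to Bézout's theorem

Let $d\ge2$ and $\Delta=\{u\in\mathbb R^d_+:\sum_iu_i\le1\}$. Let $V$ be the space of polynomials of degree at most $k-1$ on $\mathbb R^d$, with their coefficients as coordinates. Let $W=V\times\mathbb R^m$ for some $m\ge0$. We identify $V$ with $V\times\{0\}$, and write $w(u)$ for the value at $u$ of the $V$-component of $w\in W$.

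Fix a polynomial $f$ of degree at most $k$ on $\mathbb R^d$, and put

$$\Omega=\Delta\times W,\qquad p(u,w)=f(u)+w(u),\qquad Z=\{p=0\}.$$

Let $\mathcal P$ be the space of polynomials of degree at most $k$ on $\mathbb R^d\times W$, with any norm. Note that $p\in\mathcal P$. A *rule* is a map from the rational points of $\Omega$ to $\{-1,0,1\}$ that satisfies (R) and (O).

**Proposition 1.** *Let $\sigma_n$ be rules such that, at each rational $\xi\in\Omega\setminus Z$, we have $\sigma_n(\xi)=\operatorname{sgn}p(\xi)$ for large $n$. Then there are $q_n\in\mathcal P$ with $q_n\to p$ and the following property. For every compact $K'\subset\Omega$ and all large $n$, $\sigma_n=\operatorname{sgn}q_n$ at every rational point of $K'$.*

The proof is a blow-up argument of the kind used in regularity theory. We choose a nearly best polynomial approximation to $\sigma_n$ and magnify the remaining error. The magnified error converges to a function on $Z$, which turns out to be a polynomial. Subtracting this polynomial would improve the approximation, so the error must have been zero.

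**Step 1** (a supply of lines). Call a line $\ell(t)=(u+te,\,w+tw')$ *oblique* if $e\neq0$. Then

$$p(\ell(t))=(f+w)(u+te)+t\,w'(u+te).\tag{4}$$

A member of $V$ can be prescribed freely, as a polynomial of degree at most $k-1$, on one line of $\mathbb R^d$. It can also be prescribed on two crossing lines, provided the prescriptions agree at the crossing point. This has two consequences, in which $Q$ and $Q'$ denote polynomials in $t$ of degree at most $k$.

**(L1)** Given $\xi$, $e\ne0$ and $Q$ with $Q(0)=p(\xi)$, there is a line with $\ell(0)=\xi$, $u$-velocity $e$ and $p\circ\ell=Q$.

Moreover, let $\ell$ be any oblique line. If $(q,\xi,Q)$ is close to $(p,\ell(0),p\circ\ell)$ and $Q(0)=q(\xi)$, then $q\circ\tilde\ell=Q$ for some line $\tilde\ell$ with $\tilde\ell(0)=\xi$. This line tends to $\ell$ as the data converge.

Indeed, as $w'$ varies, the last term of (4) ranges linearly over all polynomials of degree at most $k$ that vanish at $0$. The second claim follows from the implicit function theorem.

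**(L2)** Let $\ell,\ell'\subset Z$ have independent $u$-velocities, and let $\ell(\delta)=\ell'(\delta)$ with $\delta\ne0$. Let $(q,\xi,\xi',Q,Q')$ be close to $(p,\ell(0),\ell'(0),0,0)$, with

$$Q(0)=q(\xi),\qquad Q'(0)=q(\xi'),\qquad Q(\delta)=Q'(\delta).$$

Then there are lines that start at $\xi$ and $\xi'$, meet at time $\delta$, and along which $q$ equals $Q$ and $Q'$ respectively. They tend to $\ell$ and $\ell'$ as the data converge.

Here the unknown is the meeting point. The two discrepancies form a pair of polynomials that vanish at $0$ and agree at $\delta$. By prescription on two crossing lines, the derivative with respect to the $w$-coordinate of the meeting point maps onto the space of such pairs. So the implicit function theorem applies again.

We also need some explicit lines. Given $\xi=(u,w)$ and $i\le d$, define an operator on polynomials in $s=(s_1,\dots,s_d)$ by

$$Ng=\frac{g-g|_{s_i=u_i}}{s_i-u_i}.$$

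It lowers degrees, so $N(f+w)\in V$. Let $\mathbf e_i$ be the $i$th unit vector. By (4), $p$ is constant along

$$\ell_{\xi,i}(t)=\big(u+t\mathbf e_i,\;w-tN(f+w)\big).\tag{5}$$

**Step 2** (from pointwise to locally uniform agreement).

**Lemma 4.** *Each $\xi\in\operatorname{int}\Omega\setminus Z$ has a neighbourhood on whose rational points $\sigma_n=\operatorname{sgn}p$ for all large $n$.*

*Proof.* Call an open segment in $\operatorname{int}\Omega$ a *secant* if $p$ changes sign $k$ times along it. By (L1), with the roots of $Q$ near $0$, the point $\xi$ lies on a secant.

We prove the following by induction on $j\ge1$. If $\Lambda$ is a rational affine subspace of dimension $j$, and $\xi\notin Z$ lies on a secant $L\subset\Lambda$, then the conclusion holds on a neighbourhood of $\xi$ in $\Lambda$.

Choose $k+2$ points $\eta_i\in L\setminus Z$. Two of them flank $\xi$ within its interval of constant sign, and one lies in each of the other $k$ such intervals.

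If $j=1$, choose the $\eta_i$ rational and put $H_i=\{\eta_i\}$. If $j>1$, choose a hyperplane $H_i$ of $\Lambda$ that crosses $L$ at $\eta_i$ and contains a segment through $\eta_i$ close enough to $L$ to be a secant. These conditions are open. After moving $\eta_i$ slightly along $L$, we may therefore take $H_i$ rational.

In both cases, for large $n$, we have $\sigma_n=\operatorname{sgn}p$ on a fixed neighbourhood of $\eta_i$ in $H_i$. This follows from the hypothesis of the proposition when $j=1$, and by induction otherwise.

Every rational $\xi'\in\Lambda$ near $\xi$ lies on a rational line that meets all these neighbourhoods, in the same order. If $\sigma_n(\xi')\ne\operatorname{sgn}p(\xi)$, then $\xi'$ and the meeting points violate (R). ∎

**Step 3** (errors spread). For a bounded set $A\subset\Omega$ and $q\in\mathcal P$, define

$$\operatorname{err}_n(q,A)=\sup\{|q(\xi)|:\xi\in A\text{ rational},\ \sigma_n(\xi)q(\xi)\le0\},$$

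with $\sup\emptyset=0$. Fix a closed ball $K$ centred on $Z$ whose projection to $\mathbb R^d$ lies in an open box $B\subset\operatorname{int}\Delta$.

**Lemma 5.** *For each compact $K'\subset\Omega$ there is a constant $C$ such that $\operatorname{err}_n(q,K')\le C\operatorname{err}_n(q,K)$ for all $n$ and all $q$ near $p$.*

*Proof.* Call $\xi\in\Omega$ *controlled* if such an estimate holds for some neighbourhood of $\xi$ in $\Omega$. Interior points of $K$ are controlled. By compactness, it suffices to show that every point is controlled.

*Claim.* Let $\ell$ be oblique, with $\ell(0)=\xi\in\Omega$ and $p(\ell(t))=p(\xi)(1-t)^k$. If $\ell(1)$ is a controlled interior point of $\Omega$, then $\xi$ is controlled.

To prove this, let $O\subset\operatorname{int}\Omega$ be an open neighbourhood of $\ell(1)$ on which the estimate holds. Choose rationals $t_0<\dots<t_k$ very near $1$. Let $Q_0$ have degree $k$, with $Q_0(0)=1$ and one root in each interval $(t_{i-1},t_i)$. Thus $Q_0$ is close to $(1-t)^k$.

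For $q$ near $p$ and rational $\xi'\in\Omega$ near $\xi$, (L1) gives a line from $\xi'$ along which $q$ equals $q(\xi')Q_0$, and which is in $O$ at each time $t_i$. Suppose that $q(\xi')\ne0$ and $\sigma_n(\xi')q(\xi')\le0$.

Approximate this line by a rational line from $\xi'$. At time $t_i$, the value of $q$ then has sign $(-1)^i\operatorname{sgn}q(\xi')$ and absolute value at least $\kappa|q(\xi')|$, where $\kappa=\frac12\min_i|Q_0(t_i)|$. By (R), $\sigma_n$ must differ from $\operatorname{sgn}q$ at one of these $k+1$ points. Hence $\kappa|q(\xi')|\le\operatorname{err}_n(q,O)$, which proves the claim.

Now let $\xi\in Z\cap\Omega$. Choose $\zeta\in Z\cap\operatorname{int}K$ with a different $u$-coordinate. Choose $u^*\in\operatorname{int}\Delta$ off the line through these two $u$-coordinates.

By (4), requiring the segment from $\xi$ to $(u^*,w^*)$ to lie in $Z$ prescribes $w^*$ on a line through $u^*$, with $w^*(u^*)=-f(u^*)$. The same is true of the segment from $\zeta$. So both requirements can be met. Two applications of the claim show that $\xi$ is controlled.

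Finally, for any $\xi\in\Omega$, (L1) supplies a line as in the claim with $\ell(1)\in Z\cap\operatorname{int}\Omega$. ∎

**Step 4** (magnifying the error). Lemma 4 and compactness give $\operatorname{err}_n(p,K)\to0$.

The quantity $\operatorname{err}_n(q,K)$ is the supremum of $0$, of $q$ over $K\cap\{\sigma_n\le0\}$, and of $-q$ over $K\cap\{\sigma_n\ge0\}$. It is therefore continuous in $q$. Put $\theta_n=1/n+\operatorname{err}_n(p,K)^{1/2}$. Using a penalty as in Ekeland (1974), let $q_n$ minimise

$$\operatorname{err}_n(q,K)+\theta_n\|q-p\|$$

over $\mathcal P$, and put $\varepsilon_n=\operatorname{err}_n(q_n,K)$. Comparison with $q=p$ shows that $q_n\to p$ and $\varepsilon_n\to0$. Minimality also gives

$$\operatorname{err}_n(q_n-\varepsilon_nR,\,K)\ge\varepsilon_n(1-\theta_n\|R\|)\qquad\text{for every }R\in\mathcal P.\tag{6}$$

We will show that $\varepsilon_n=0$ for all large $n$. Suppose not, and pass to a subsequence on which $\varepsilon_n>0$. Call $q_n(\xi)/\varepsilon_n$ the *height* of $\xi$ at stage $n$.

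Pass to a further subsequence on which the sets

$$\{(\xi,q_n(\xi)/\varepsilon_n):\sigma_n(\xi)\le0\}\quad\text{and}\quad\{(\xi,q_n(\xi)/\varepsilon_n):\sigma_n(\xi)\ge0\}$$

converge, in the sense of Kuratowski, to closed sets $A^-$ and $A^+$. Thus every subsequential limit of their points lies in the limit set, and every point of the limit set is the limit of a full sequence. On $Z^\circ=Z\cap\operatorname{int}\Omega$, define

$$\overline h(\xi)=\sup\{c:(\xi,c)\in A^-\},\qquad\underline h(\xi)=\inf\{c:(\xi,c)\in A^+\}.$$

The derivative of $p$ with respect to the constant term of $w$ is $1$. So each $\xi\in Z^\circ$ is a limit of rational points whose heights tend to any given $c$. Hence $Z^\circ\times\mathbb R\subset A^-\cup A^+$, and $\underline h\le\overline h$.

By Lemma 5, both functions are locally bounded. Since $A^\pm$ are closed, the supremum and infimum are attained, $\overline h$ is upper semicontinuous and $\underline h$ is lower semicontinuous. The definitions also give:

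$(**)$ Suppose rational points $\xi_n\to\xi\in Z^\circ$ have heights tending to $c$. For large $n$, $\sigma_n(\xi_n)=1$ if $c>\overline h(\xi)$, and $\sigma_n(\xi_n)=-1$ if $c<\underline h(\xi)$.

**Lemma 6.** *The functions $\overline h$ and $\underline h$ coincide. Their common value $h$ is continuous, and it is a polynomial of degree at most $k$ along every oblique segment in $Z^\circ$.*

*Proof.* Fix $\xi\in Z^\circ$ and let $\ell=\ell_{\xi,1}$. For small rational $\delta>0$, put $\ell'(t)=\ell_{\ell(\delta),2}(t-\delta)$ and $\xi'=\ell'(0)$. Both lines lie in $Z$, and they meet at time $\delta$.

Fix rationals $0<t_1<\dots<t_k$ so small that, for all $\delta<t_1$, both lines stay in one compact subset of $Z^\circ$ during $[0,t_k]$. Let $C$ bound $|\overline h|$ and $|\underline h|$ on this set. Fix a polynomial $S$ of degree $k$ with $S(0)=0$, $S>0$ on $(0,t_1]$, and $\operatorname{sgn}S(t_i)=(-1)^{i-1}$.

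Put $c=\overline h(\xi)$, $c'=\underline h(\xi')$ and $\lambda=(c-c')/(2S(\delta))$. We claim that

$$\lambda\min_i|S(t_i)|\le2C.\tag{7}$$

Suppose not. Choose rational $\xi_n\to\xi$ with $\sigma_n(\xi_n)\le0$ and heights $c_n\to c$. Choose rational $\xi'_n\to\xi'$ with $\sigma_n(\xi'_n)\ge0$ and heights $c'_n\to c'$. Put $\lambda_n=(c_n-c'_n)/(2S(\delta))$.

The polynomials $\varepsilon_n(c_n-\lambda_nS)$ and $\varepsilon_n(c'_n+\lambda_nS)$ tend to zero and agree at $\delta$. Apply (L2) to them, with $q=q_n$. Then replace the meeting point by a rational point $\eta_n$, so close that the heights along the two lines still tend to $c-\lambda S$ and $c'+\lambda S$.

By $(**)$, for large $n$, the values of $\sigma_n$ at times $t_1,\dots,t_k$ are $-1,1,\dots$ on the first line and $1,-1,\dots$ on the second. Consider the $k+2$ times $0,\delta,t_1,\dots,t_k$. If $\sigma_n(\eta_n)\ge0$, the first line violates (R). If $\sigma_n(\eta_n)\le0$, the second does. This proves (7).

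Hence $\overline h(\xi)-\underline h(\xi')\le C'\delta$, with $C'$ independent of $\delta$. Exchanging the two lines gives $\overline h(\xi')-\underline h(\xi)\le C'\delta$. Add these inequalities and use $\underline h(\xi')\le\overline h(\xi')$ to obtain $\overline h(\xi)-\underline h(\xi)\le2C'\delta$. Letting $\delta\to0$ gives equality. Continuity follows from the two semicontinuity properties.

Finally, suppose that $h\circ\ell$ is not a polynomial of degree at most $k$ on some oblique segment in $Z^\circ$. By continuity, and as in the proof of Lemma 3, there is a polynomial $Q$ of degree at most $k$ such that $Q-h\circ\ell$ alternates strictly at $k+2$ rational times.

Choose points tending to $\ell(0)$ with height $Q(0)$. By (L1) and rational approximation, there are rational lines $\ell_n\to\ell$ along which the heights tend to $Q$. By $(**)$, these lines violate (R) for large $n$. ∎

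**Step 5** (the magnified error is a polynomial). Let $Z_B$ be the part of $Z$ over the box $B$.

**Lemma 7.** *Some $R\in\mathcal P$ agrees with $h$ on $Z_B$.*

*Proof.* We treat the fibres of $Z_B$ over $B$, then all of $Z_B$, and then the degree.

*Fibres.* Let $\xi=(u,w)\in Z_B$, and let $\omega\in W$ vanish on the line $u+\mathbb R\mathbf e_i$. For $s\ne0$, the line $t\mapsto\ell_{\xi,i}(st)+(0,t\omega)$ is oblique and lies in $Z$. Letting $s\to0$, Lemma 6 shows that $h(u,w+t\omega)$ is a polynomial of degree at most $k$ in $t$.

The space $\{\omega\in W:\omega(u)=0\}$ has a basis of such vectors. Take the nonconstant monomials centred at $u$, each of which vanishes on $u+\mathbb R\mathbf e_1$ or on $u+\mathbb R\mathbf e_2$, together with a basis of $\mathbb R^m$. So $h(u,\cdot)$ is a polynomial of degree at most $k\dim W$ on the fibre.

*All of $Z_B$.* On $B\times W$, define $H(u,w)=h(u,\,w-p(u,w))$, where the number $p(u,w)$ is regarded as a constant polynomial. Then $H=h$ on $Z_B$, and $H$ is a polynomial of bounded degree in $w$.

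Fix $u$ and $i$. With $N$ as in (5), put $\Phi_t(w)=w-tN(f+w)$. Since $N$ annihilates constants and $p$ is constant along (5), the function

$$G(t,w)=H(u+t\mathbf e_i,\Phi_t(w))$$

is, for fixed $w$, the restriction of $h$ to an oblique segment in $Z^\circ$. So $G$ has degree at most $k$ in $t$ and bounded degree in $w$. By interpolation in $t$, it is a polynomial.

The operator $N$ is nilpotent on polynomials of degree at most $k$. Hence $\Phi_t$ is invertible, and $\Phi_t^{-1}(w)$ is a polynomial of degree at most $k$ in $t$. It follows that $H(u+t\mathbf e_i,w)=G(t,\Phi_t^{-1}(w))$ is a polynomial in $t$, with degree bounded independently of $u$ and $w$. Thus $H$ is a polynomial of bounded degree in each coordinate, and so it is a polynomial.

*The degree.* Let $R$ be a polynomial of least degree that agrees with $h$ on $Z_B$. Suppose its degree $r$ exceeds $k$. Let $R_r$ and $p_k$ be the homogeneous parts of top degree of $R$ and $p$.

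Take $(e,w')$ with $e\ne0$ and $p_k(e,w')=0$, and take $u\in B$. The polynomial $f(u+te)+t\,w'(u+te)$ has degree at most $k-1$, so it equals $-w(u+te)$ for some $w$. By (4), $(e,w')$ is the velocity of a line in $Z$ through $(u,w)$. Along this line $R$ has degree at most $k$. Therefore $R_r(e,w')=0$.

Now $p_k$ is affine in the coefficient of $s_1^{k-1}$ in $w'$, with slope $e_1^{k-1}$. Divide a suitable multiple $e_1^jR_r$ by $p_k$ with respect to this variable. The remainder does not involve the variable, and it vanishes whenever $e_1\ne0$, so it is zero.

Since $d\ge2$, $e_1$ does not divide $p_k$. Hence $R_r=A\,p_k$ for a homogeneous polynomial $A$. But then $R-Ap$ agrees with $h$ on $Z_B$ and has lower degree, a contradiction. ∎

**Step 6** (conclusion). For the polynomial $R$ of Lemma 7, we claim that $\operatorname{err}_n(q_n-\varepsilon_nR,K)/\varepsilon_n\to0$.

Otherwise there are $\kappa>0$ and, along a subsequence, rational points $\xi_n\in K$ such that

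$$\sigma_n(\xi_n)\le0\quad\text{and}\quad q_n(\xi_n)/\varepsilon_n\ge R(\xi_n)+\kappa,$$

or such that the symmetric statement holds. The heights of these points are bounded below, and they are at most $1$ by the definition of $\varepsilon_n$. A limit point $(\xi,c)\in A^-$ then has $\xi\in Z_B$ and $c\ge h(\xi)+\kappa$. This contradicts the definition of $\overline h$. The symmetric case contradicts the definition of $\underline h$.

The claim contradicts (6). So $\varepsilon_n=0$ for all large $n$ in the original sequence.

Let $K'\subset\Omega$ be compact, and apply Lemma 5 to a compact neighbourhood of $K'$ in $\Omega$. For large $n$, we have $\sigma_n=\operatorname{sgn}q_n$ on this neighbourhood wherever $q_n\ne0$. Also, $q_n$ is strictly increasing there in the constant term of $w$. At a rational zero of $q_n$ in $K'$, property (O) therefore forces $\sigma_n=0$. This proves Proposition 1. ∎

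## Appendix C. The proof of Theorem 2

**Step 1** (pairs). The probe makes countably many strict comparisons. Enumerate them. If the theorem fails, then for each $n$ there is a family that satisfies A0–A3 and makes the first $n$ comparisons, but has no representation of degree $k$ on $\mathbb D$.

Pass to rational vectors, and restrict to the slice on which the ordinary counts sum to one. With $d=|T|-1$, this slice is the set of rational points of $\Delta\times V^X$. The score (3) becomes $f_x(u)+v_x(u)$, where $f_x$ is a fixed polynomial and $v_x\in V$ encodes $a^x$.

Let $p_{xy}$ be the score of $x$ minus the score of $y$. Take $v_x-v_y$ as the $V$-component of $w$, and the remaining novel coordinates as $\mathbb R^m$. Then Proposition 1 applies.

We obtain $q^n_{xy}\to p_{xy}$, with $q^n_{yx}=-q^n_{xy}$. On any given compact set, and for large $n$, the sign of $q^n_{xy}$ gives the $n$th family's comparison of $x$ with $y$.

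**Step 2** (triples). Let $x,y,z$ be distinct. We claim that $q^n_{xy}$, $q^n_{yz}$ and $q^n_{xz}$ are linearly dependent for large $n$.

Let $Y=\{p_{xy}=p_{yz}=0\}$, and let $O$ be a small open ball in the interior of the slice, centred on $Y$. For large $n$, the gradients of $q^n_{xy}$ and $q^n_{yz}$ are independent on $O$. So each of their common zeros in $O$ is a limit of rational points where both are positive, and of rational points where both are negative. By transitivity, $q^n_{xz}$ vanishes at these common zeros.

Each point of $Y\cap O$ is a limit of such zeros, by the implicit function theorem. If the claim failed for infinitely many $n$, a limit of the three-dimensional spans would be a three-dimensional space of polynomials of degree at most $k$ that vanish on $Y\cap O$. We show that the space of all such polynomials has dimension two.

The functions $p_{xy}$ and $p_{yz}$ can replace the constant terms of $v_x$ and $v_z$ in a polynomial system of coordinates. So any polynomial that vanishes on $Y\cap O$ has the form $A\,p_{xy}+A'p_{yz}$. Choose such an expression with $\max(\deg A,\deg A')$ least.

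The top-degree parts of $p_{xy}$ and $p_{yz}$ are coprime. Indeed, a common factor cannot involve $v_x$, so it divides every monomial of degree $k-1$ in $u$ and is constant.

Suppose the polynomial has degree at most $k$ and $\max(\deg A,\deg A')>0$. Then the top-degree terms cancel. By coprimality, subtracting a multiple of $(p_{yz},-p_{xy})$ from $(A,A')$ lowers the maximum, a contradiction. So $A$ and $A'$ are constants, and the claim follows.

**Step 3** (all eventualities). The final rescaling follows the pattern of [GS]. Fix $o\in X$, take $n$ large, and drop $n$ from the notation.

The polynomials $q_{xo}$, for $x\ne o$, are linearly independent because their limits are. By Step 2, for distinct $x,y\ne o$,

$$q_{xy}=\alpha_{xy}\,q_{xo}-\alpha_{yx}\,q_{yo},$$

with coefficients close to $1$. For distinct $x,y,z\ne o$, the dependence of $q_{xy},q_{yz},q_{zx}$ gives

$$\alpha_{xy}\alpha_{yz}\alpha_{zx}=\alpha_{yx}\alpha_{zy}\alpha_{xz}.$$

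So there are positive numbers $\lambda_x$ with $\alpha_{xy}/\alpha_{yx}=\lambda_x/\lambda_y$. Each $q_{xy}$ is then a positive multiple of $\lambda_xq_{xo}-\lambda_yq_{yo}$.

Assign the score $0$ to $o$ and the score $\lambda_xq_{xo}$ to each other $x$. These scores represent the $n$th family on $\Delta\times\{0\}$. There they are polynomials of degree at most $k$ in $u$, so they homogenise to forms of degree $k$ on $\mathbb D$. This contradicts the choice of the $n$th family. ∎
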